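# Critical temperature of period-1 structures and the high-temperature Lyapunov exponent of the dissipative relativistic standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Horstmann, Albuquerque and Manchein indicate that a Gaussian heat bath turns the stable periodic structures (SPSs) of the dissipative relativistic standard map (DRSM) into chaotic domains above a critical temperature $T_C$. We prove two laws for this transition. On the period-1 strips, away from their two borders,
$$T_C\sim\frac{(1+\gamma)Y^2}{8\log(Y/K^{1/3})}\qquad(K\to\infty),$$
where $K$ is the kick strength, $\gamma$ the dissipation parameter and $Y$ the momentum of the fixed point. For all fixed parameters, $\sqrt T$ times the largest Lyapunov exponent has an explicit limit as $T\to\infty$. This limit takes both signs, so a hot bath produces chaos in one part of parameter space and order in another.

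## 1 Introduction

A relativistic charged particle in a wave packet is described by the relativistic standard map [1], whose damped version is the DRSM [2]. The parameter planes of the DRSM contain SPSs surrounded by chaos. Once the particle is coupled to a heat bath, two questions arise. At what temperature does a given SPS become chaotic, and does a hot enough bath always produce chaos?

Following a study of ratchets [3], Horstmann, Albuquerque and Manchein [4] examined these questions numerically. They raised the temperature until the largest Lyapunov exponent (LLE) became positive, and plotted the resulting $T_C$. They concluded that strong enough noise usually destroys SPSs, beginning at the borders and with the smaller structures.

Such transitions are commonly explained by balancing the contraction near an attractor against rare, thermally activated excursions [5,6,7]. The rigorous results known to us concern maps that expand on most of phase space. They cover circle maps [8,9,10], and area-preserving and dissipative maps in two dimensions [11,12]. They give sufficient noise amplitudes, which for circle maps are sharp up to an arbitrarily small power of the large parameter [9]. They do not apply to the DRSM, whose velocity saturates, so that strong expansion is confined to a layer of small momenta.

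In this work we determine $T_C$, including its leading constant, on the period-1 (per-1) strips whose birth curves were computed in Ref. [4] (Theorem 1). The formula shows that a strip is eroded from its period-doubling side, and that narrower strips can be more resistant than wider ones. We also find the high-temperature asymptotics of the LLE for all parameters (Theorem 2). We borrow the balance picture from Refs. [5,6,7], the exit-time viewpoint from Ref. [13], and the use of noise to control tangent directions from Ref. [11]. No simulations are used.

Section 2 introduces the model, and Sec. 3 gives estimates for tangent vectors. Section 4 determines the critical temperature, Sec. 5 treats high temperatures, and Sec. 6 summarizes the results and their limits.

## 2 The discrete time model

The DRSM in a heat bath is
$$y_{n+1}=\gamma y_n+\frac K{2\pi}\sin2\pi x_n+\sigma g_{n+1},\qquad x_{n+1}=x_n+v(y_{n+1})\bmod 1.\tag{1}$$
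Here $v(y)=y/\sqrt{1+\beta^2y^2}$, with $K,\beta>0$ and $0<\gamma<1$. The $g_n$ are independent standard Gaussians, and $\sigma^2=2(1-\gamma)T$. We write
$$w(y)=v'(y)=(1+\beta^2y^2)^{-3/2},\quad \Lambda=\frac K{1-\gamma},\quad M=\frac\Lambda{2\pi},\quad Z(x)=M\sin2\pi x,$$
and $w_n=w(y_n)$, $Z_n=Z(x_n)$, $\psi_n=\cos2\pi x_n$.

Let $\varphi_\sigma$ be the centered Gaussian density of variance $\sigma^2$. Given the past, $y_{n+1}$ has density $\varphi_\sigma(y-m_n)$, where $m_n=\gamma y_n+(1-\gamma)Z_n$. We split $y_n=z_n+\eta_n$, with
$$z_{n+1}=\gamma z_n+(1-\gamma)Z_n,\qquad \eta_{n+1}=\gamma\eta_n+\sigma g_{n+1}.\tag{2}$$
In the stationary regime $|z_n|\le M$, and $\eta_n$ is Gaussian with variance $\tau^2=\sigma^2/(1-\gamma^2)=2T/(1+\gamma)$.

### 2.1 The per-1 strips for $T=0$

For an integer $1\le N<1/\beta$, a fixed point with velocity $N$ has momentum
$$Y=\frac N{\sqrt{1-N^2\beta^2}}\tag{3}$$
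and satisfies $Z(x)=Y$. Its Jacobian has determinant $\gamma$ and trace $1+\gamma+Kw(Y)\cos2\pi x$. It is therefore a sink when $-2(1+\gamma)<Kw(Y)\cos2\pi x<0$, and a saddle when $\cos2\pi x>0$. Both have mirror images under $(x,y)\mapsto(-x,-y)$.

For large $K$, the $N$-th strip extends from the saddle-node border $Y=M$, which is Eq. (5) of Ref. [4], to a period-doubling border at $Y\asymp K^{1/3}$. Since $w(Y)=(1-N^2\beta^2)^{3/2}$, its width in $\beta$ is asymptotically $[2(1+\gamma)/K]^{2/3}/(2N)$.

### 2.2 The critical temperature

Let $T>0$. The chain (1) is Feller and has bounded second moments, so it has a stationary law. If $2(k-1)/\beta>1$, the map $(y_1,\dots,y_k)\mapsto(x_k,y_k)$ is a submersion onto the cylinder. All $k$-step transition laws are then equivalent to Lebesgue measure. Hence the stationary law is unique and ergodic, and the LLE $\lambda(T)$ is almost surely the same for every initial condition. We define
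$$T_C=\inf\{T>0:\lambda(T)>0\}.$$
This is the definition of Ref. [4], with its numerical tolerance set to zero.

## 3 Tangent dynamics for $T>0$

For a tangent vector put $s_n=\delta y_{n+1}/\delta x_n$ and $S_n=|s_n|/\Lambda$. Linearizing (1) gives
$$\frac{\delta x_n}{\delta x_{n-1}}=1+w_ns_{n-1},\qquad s_n=K\psi_n+\frac{\gamma s_{n-1}}{1+w_ns_{n-1}}.\tag{4}$$
The tangent matrices and their inverses are bounded. By the Furstenberg–Kifer formula [14, Ch. III], the chain $(x_n,y_n,s_n)$ has a stationary law under which the mean one-step logarithmic growth of the vector equals $\lambda$. Unless stated otherwise, $\mathbb P$ and $\mathbb E$ refer to the corresponding two-sided process. We set
$$p(r)=\mathbb E\sup_{|y|\le r}\varphi_\sigma(y-m_0).$$
Constants in this section depend on $\gamma$, a compact range of $\beta>0$, and a positive lower bound for $K$.

Put $\gamma_1=4\gamma/(3+\gamma)<1$. Equation (4) gives
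$$|w_ns_{n-1}|\le\tfrac{1-\gamma}4\quad\Longrightarrow\quad S_n-\tfrac43\le\gamma_1\left(S_{n-1}-\tfrac43\right).\tag{5}$$
Let $R(U)=C(KU)^{1/3}$, with $C$ so large that the premise of (5) holds whenever $S_{n-1}\le U$ and $|y_n|\ge R(U)$. For $U\ge2$, such a step preserves the condition $S\le U$.

**Lemma 1.** *(a) For $\theta\le1/2$, the set $\{y:|1+sw(y)|\le\theta\}$ has measure at most $C\theta^{1/2}|s|^{1/3}$.*

*(b) $\int\big|\log|1+sw(y)|\big|\,dy\le C(1+|s|)^{1/3}$.*

*(c) The function $H(s)=\int\log|1+sw(y)|\,dy$ is continuous, and $H(s)\ge c|s|^{1/3}-C$ with $c>0$.*

*Proof.* In (a), $\beta^2y^2=w^{-2/3}-1$ is confined to an interval of length $C\theta|s|^{2/3}$. Taking square roots gives the bound.

For (b), the integrand is $O(|s||y|^{-3})$ when $|y|\ge C(1+|s|)^{1/3}$. On the remaining interval, the positive part of the logarithm is at most $\log(1+C|s||y|^{-3})$, and (a) controls the negative part.

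These bounds give uniform integrability, and hence continuity of $H$. After the substitution $y=|s|^{1/3}t/\beta$, they also give
$$\lim_{s\to\pm\infty}\frac{\beta H(s)}{|s|^{1/3}}=\int_{\mathbb R}\log\big|1\pm|t|^{-3}\big|\,dt.$$
The two integrals equal $4\pi/\sqrt3$ and $2\pi/\sqrt3$, and both are positive. ∎

The next lemma shows that tangent vectors seldom come close to the contracting direction.

**Lemma 2.** *Let $D=\sigma/K^{1/3}\to\infty$, and let $K,U,V$ be bounded by a fixed power of $D$. Assume $V\ge4U$ and $U\ge D^a\max(1,\sigma/K)^{1/2}$ for a fixed $a>0$. Then, up to errors smaller than every power of $1/D$,*
$$\mathbb P(S_0>V)\le D^{o(1)}R(U)\,p(R(U))\left[(U/V)^{1/2}+V^{1/3}/D\right],\tag{6}$$
$$\mathbb P(S_0>2)\le\mathbb P(S_0>V)+D^{o(1)}R(V)\,p(R(V)).\tag{7}$$

*Proof.* Let $L=\lceil\log^2D\rceil$. Fix an initial state with $|m_0|\le M+\sigma L$. Let $\mathcal E$ be the set of paths $(y_1,\dots,y_L)$ for which $S_0,\dots,S_L>U$. We first show that $\mathcal E$ has probability at most $1-c$.

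Call a path good if $|g_1|,|g_2|\le3$, all $|g_k|\le L$, and $|y_1|\ge\sigma/10$. Good paths have probability at least $0.9$. Shift a good path by replacing $y_1$ with $y_1+\sigma\operatorname{sgn}y_1$, keeping $y_2,\dots,y_L$ fixed. This map is injective and preserves Lebesgue measure.

The shift moves every $x_k$ with $k\ge1$ by the same amount, at most $\sigma w_1$. It changes $g_1,g_2$ by $O(1)$, and each later $g_k$ by at most $Kw_1=O(D^{-3})$. The probability density of the path therefore changes by a bounded factor.

Suppose that a good path and its shift both lie in $\mathcal E$. The variables $t_k=1/s_k$ satisfy $|t_k|\le1/(\Lambda U)$ and
$$t_{k-1}=-w_k+\frac{\gamma t_k}{1-K\psi_kt_k}.$$
The fraction has Lipschitz constant at most $\gamma_1$ in $t_k$, and $C/(KU^2)$ in $\psi_k$. The two paths share $t_0$ and $w_2,\dots,w_L$. Iterating backwards, with a tilde marking the shifted path, we get
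$$w_1-\tilde w_1\le C\gamma_1^L+\frac{C\sigma w_1}{KU^2}.$$
But $w_1-\tilde w_1\ge c\sigma w_1/|y_1|\ge D^{-O(1)}$, and $|y_1|\le C(K+\sigma)L=o(KU^2)$. This is a contradiction. Thus $\mathbb P(\mathcal E)\le0.1+C(1-\mathbb P(\mathcal E))$, which proves the claim.

The condition on $m_0$ fails with stationary probability $O(e^{-cL^2})$. Applying the claim to $L$ successive blocks, we see that $S>U$ throughout $[-L^2,0]$ has probability smaller than every power of $1/D$.

Apart from that event, $S_0>V$ implies that there is a last $k\in[-L^2,0)$ with $S_k\le U$. Then $|y_{k+1}|\le R(U)$, and there are two cases.

- If $S_{k+1}>V$, then $|1+w_{k+1}s_k|\le2U/V$, and Lemma 1(a) applies.
- Otherwise some later step has $|y_j|\le R(V)$. Each step does so with conditional probability at most $CV^{1/3}/D$.

Summing over $k$ and $j$ gives (6). Finally, by (5), $S_0\le2$ if $S_{-L}\le V$ and the last $L$ steps have $|y|\ge R(V)$. This gives (7). ∎

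Now measure vectors in the norm $\max(|\delta x_n|,|\delta y_{n+1}|/(\Lambda V))$. The one-step growth factor is $|1+w_1s_0|$ if $S_0,S_1\le V$. Its logarithm is always $O(\log D)$, since the determinant is $\gamma$. Hence
$$\lambda=\mathbb E\big[\log|1+w_1s_0|;\ S_0,S_1\le V\big]+O\big(\mathbb P(S_0>V)\log D\big).\tag{8}$$
If $S_0\le V<S_1$, then (4) forces $|1+w_1s_0|<1$. Dropping the condition $S_1\le V$ in (8) therefore gives a lower bound.

## 4 Using thermal effects to destroy the per-1 strips

**Theorem 1.** *Fix $\gamma,\rho\in(0,1)$, an integer $N\ge1$, and $\varepsilon_0>0$, $0<\varepsilon<1/6$. Suppose that the momentum (3) satisfies $K^{1/3+\varepsilon_0}\le Y\le\rho M$, and put*
$$T_*=\frac{(1+\gamma)Y^2}{8\log(Y/K^{1/3})}.\tag{9}$$
*For all sufficiently large $K$,*
$$\lambda(T)<0\quad\text{if }0<T\le(1-\varepsilon)T_*,$$
$$\lambda(T)>0\quad\text{if }(1+\varepsilon)T_*\le T\le(\tfrac43-\varepsilon)T_*.$$
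*In particular, $T_C/T_*\to1$ as $K\to\infty$, uniformly in this range of $Y$.*

### 4.1 Scales and slow motion

Set
$$h=\frac Y{K^{1/3}},\qquad \kappa=h^{-3},\qquad \ell=\sqrt{K/Y}=Yh^{-3/2},\qquad b=\frac{Y^2}{2\tau^2}=\frac{2T_*}T\log h.$$
It suffices to prove $\lambda<0$ for $b\ge(2+\varepsilon)\log h$, and $\lambda>0$ for $(\frac32+\varepsilon)\log h\le b\le(2-\varepsilon)\log h$.

The proof follows a simple picture. The sink contracts at a rate of order $\kappa$. Fluctuations reach the layer $|y|\lesssim K^{1/3}$ at a rate of about $h^{-1}e^{-b}$, and by Lemma 1(c) these visits expand on average. The two rates agree at $b=2\log h$.

Throughout this section $b\ge\log h$, and limits are taken as $K\to\infty$, uniformly in $Y$ and $b$. A small $\delta>0$ is chosen before $K$. Constants $c,C$ do not depend on $\delta$, while $c_\delta,C_\delta$ may. Note that $\sigma/Y\asymp b^{-1/2}\to0$ and $K\le e^{b/\varepsilon_0}$. A quantity is *negligible* if it is $O(K^{-10}e^{-10b})$. We fix $A$ so that $e^{-A^2b/2}$ is negligible.

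Modulo 1, we have $x_n=x_{n-1}+u(y_n)$, where $u(y)=v(y)-N\operatorname{sgn}y$. Since $v(Y)=N$ and $\beta\to1/N$,
$$|u(y)|\le\frac C{1+y^2}\quad(|y|\le Y),\qquad Y^2u(rY)\to\bar u(r):=\frac{N^3}2\operatorname{sgn}(r)\,(1-r^{-2}).\tag{10}$$
The convergence is uniform for $r$ bounded away from zero.

Call step $n$ a *jump* if $|y_n|\le\delta Y$, and *slow* otherwise. Put $\chi(y)=\min(1,\ell^2/y^2)\mathbf 1_{|y|\le\delta Y}$, so that $\int\chi\le4\ell$. If $\chi(y_n)<1$, then
$$|Z_n-Z_{n-1}|\le\Lambda|u(y_n)|\le Y\big(C\chi(y_n)+C_\delta\kappa\big).\tag{11}$$
Since $z_n-Z_{n-1}=\gamma(z_{n-1}-Z_{n-1})$, it follows that
$$|z_n-Z_{n-1}|\le\gamma^{n-k}|z_k-Z_k|+Y\Big(C\sum_{k<j<n}\chi(y_j)+C_\delta\kappa\Big)\tag{12}$$
whenever the sum is less than 1.

A *band* is a component of $\{x:3\delta Y\le\big||Z(x)|-Y\big|\le4\delta Y\}$. Its length is at least $c\delta\ell^{-2}$. Its *drift direction* is the sign of $\bar u(Z/Y)$, which points towards an adjacent sink and away from an adjacent saddle.

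Let $\eta$ be stationary or started from zero, and call $n$ *atypical* if $|\eta_n|>\delta Y/2$. The covariance matrix of any stretch of $\eta$ has norm at most $\sigma^2/(1-\gamma)^2$. By the chi-square tail bound, a block of $n_1$ times contains more than $\theta n_1$ atypical ones with probability at most $2^{n_1/2}e^{-c\theta\delta^2n_1b}$. We take $\theta$ small in terms of $\delta$, and then a constant $n_1$ that makes this probability negligible. The noise is *regular* on a time interval if the interval contains no such block.

**Lemma 3.** *Suppose that on a time interval the noise is regular, $\sum\chi(y_n)\le\delta^2$, and $|z_n-Z_{n-1}|\le\delta Y$. Then the orbit crosses no band against its drift direction during that interval.*

*Proof.* For a typical step starting in a band, $|y_n-Z_{n-1}|\le3\delta Y/2$. By (10), it moves at least $c_\delta Y^{-2}$ along the drift. Any other slow step moves at most $C_\delta Y^{-2}$. For small $\theta$, the slow steps of each full block spent in the band thus have net displacement along the drift.

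The displacement against the drift, including the entry step and all jumps, is therefore at most
$$C_\delta n_1Y^{-2}+C\delta^2\ell^{-2}=(C\delta^2+o(1))\ell^{-2}.$$
This is less than the length of the band. ∎

### 4.2 Residence near the sink and visits to small momenta

Let $I=\{x:\cos2\pi x<0,\ |Z(x)-Y|\le\delta Y\}$, and let $I'$ be the same set with $5\delta$ in place of $\delta$.

**Lemma 4.** *There is $C_1$ with the following property. Put $n_*=\lfloor h^{3/2}e^{(1-C_1\delta)b}\rfloor$. Uniformly in initial states with $x_0\in I$ and $|y_0|\le\delta Y$, the orbit stays in $I'$ up to time $n_*$ with probability $1-o(1)$, and $\sum_{n=1}^{n_*}\chi(y_n)\to0$ in probability.*

*Proof.* Take $\eta_0=0$. Let $\nu$ be the exit time from $I'$, and fix $n_0$ with $\gamma^{n_0}\le\delta/4$. For $n\le\nu$, Eq. (2) gives $|z_n-(1-\gamma^n)Y|\le5\delta Y$. As $\sigma=o(Y)$, with probability $1-o(1)$ the first $n_0$ steps are slow and $|Z_{n_0}-Y|\le2\delta Y$.

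For $n_0<n\le\nu$ and $|y|\le\delta Y$, we have $|z_n-y-Y|\le7\delta Y$. Hence
$$(z_n+\gamma\eta_{n-1}-y)^2\ge(1-\delta)(Y+\gamma\eta_{n-1})^2-49\delta Y^2.$$
Insert this in the conditional density of $y_n$, and integrate over the Gaussian $\eta_{n-1}$. Its variance is at most $\tau^2$, and $\sigma^2+\gamma^2\tau^2=\tau^2$, so
$$\mathbb E[\chi(y_n);\,n\le\nu]\le4\ell\sigma^{-1}e^{-(1-C\delta)b}.$$
With $C_1=C+1$, the sum over $n_0<n\le n_*$ is $O(\sqrt b\,e^{-\delta b})=o(1)$.

Since $n_*\le e^{5b/2}$, the noise is regular up to time $n_*$ with probability $1-o(1)$. By (12), the hypotheses of Lemma 3 then hold on $(n_0,\min(\nu,n_*)]$ with probability $1-o(1)$. Leaving $I'$ requires crossing a band against the drift, so $\nu>n_*$. ∎

The orbit may spend most of its time at momenta far above $Y$, where it contributes little to $\lambda$. We therefore normalize by
$$\mu=\mathbb E\,W(x_0)\ge cK^{-2},\qquad W(x)=(1+|Z(x)|/Y)^{-3}.$$
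From now on $p=p(\delta Y)$.

**Lemma 5.** *There is $C_2$ such that*
$$p\le\mu Y^{-1}e^{-(1-C_2\delta)b}.\tag{13}$$
*Moreover, outside an event of negligible probability,*
$$w_1\mathbf 1_{|y_1|>\delta Y}\le C_\delta Y^{-3}W(x_0).\tag{14}$$

*Proof. Step 1: where small momenta occur.* The event $\Omega=\{\sup_{j\ge0}\gamma^j|\eta_{-j}|\le AY\}$ fails with negligible probability, and so does $\{\sigma|g_1|\le AY\}$.

Let $-j$ be the last time up to $0$ with $|y_{-j}|<Y$. Each later step changes $Z$ by $O(\kappa Y)$. On $\Omega$, Eq. (2) therefore gives
$$y_0=(1-\gamma^j)Z_0+O(Y),\qquad m_0=(1-\gamma^{j+1})Z_0+O(Y).$$
So there is a constant $B$ such that, on $\Omega$,
$$|Z_0|>BY\quad\Longrightarrow\quad m_0\operatorname{sgn}Z_0\ge\tfrac{1-\gamma}2|Z_0|+(A+2)Y.\tag{15}$$
This proves (14), since $W\ge c$ where $|Z|\le BY$.

Let $\mathcal N_\pm=\{x:|Z(x)|\le BY,\ \pm\cos2\pi x\ge0\}$ and
$$q_\pm=\mathbb E\Big[\inf_{|y|\le\delta Y}\varphi_\sigma(y-m_0);\ \Omega,\ x_0\in\mathcal N_\pm\Big].$$
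On these events $|m_0|\le CY$, so the supremum over $|y|\le\delta Y$ is at most $e^{C\delta b}$ times the infimum. Together with (15), this gives $p\le e^{C\delta b}(q_++q_-)$ up to a negligible term.

*Step 2: flux into the sink.* Let $x$ be within $C\ell^{-2}$ of $I$. We claim that the set of $|y|\le C_\delta\ell$ with $x+u(y)\in I$ has measure at least $c_\delta\ell$.

Indeed, $|I|\asymp\delta\ell^{-2}$, and half of $I$ lies at a distance from $x$ between $c_\delta\ell^{-2}$ and $\min(\frac12,C\ell^{-2})$. On $0<|y|<Y$, the function $u$ takes every nonzero value in $(-N,N)$. Also $|u(y)|\asymp(1+|y|)^{-2}$ for $0<|y|\le Y/2$, and $u=o(\ell^{-2})$ for larger $|y|$. The required momenta thus satisfy $c\ell\le1+|y|\le C_\delta\ell$. There $u'\le C\ell^{-3}$, and the claim follows.

Let $\mathcal A_n=\{x_n\in I,\ |y_n|\le C_\delta\ell\}$. Let $\mathcal A_n'$ require in addition that $x_k\in I'$ and $|y_k|>C_\delta\ell$ for $n<k\le n+n_*$. Lemma 4 gives $\mathbb P(\mathcal A_n')\ge\frac12\mathbb P(\mathcal A_1)$. For $-n_*\le n<0$, the events $\mathcal A'_n$ are disjoint and each implies $x_0\in I'$. Hence
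$$\tfrac12n_*\mathbb P(\mathcal A_1)\le\mathbb P(x_0\in I')\le C\mu.$$
The claim applies to every point of $\mathcal N_-$, so $\mathbb P(\mathcal A_1)\ge c_\delta\ell q_-$. Therefore
$$q_-\le C_\delta\mu Y^{-1}e^{-(1-C_1\delta)b}.$$
If $BY\ge M/2$, then $\ell=O(1)$. The claim then applies to the whole circle, and $q_+$ obeys the same bound.

*Step 3: flux between $\mathcal N_+$ and $\mathcal N_-$.* If $BY<M/2$, these sets lie within $1/12$ of $0$ and of $1/2$, respectively. On $[-\frac12,\frac12]$, let $f=1$ for $|x|\le\frac16$, let $f=0$ for $|x|\ge\frac13$, and interpolate linearly.

By (15), a step starting outside $\mathcal N_+\cup\mathcal N_-$ is a small move towards $1/2$, except with negligible probability. So, apart from a negligible event, $f$ can increase only when $x_0\in\mathcal N_-$ and $|y_1|\le C$.

From $\mathcal N_+$, the function $f$ drops by 1 whenever $u(y_1)\in[-0.55,-0.45]$. These momenta are bounded and have measure at least $0.1$. Stationarity equates the mean increase and the mean decrease of $f$. Thus $q_+\le Ce^{C\delta b}q_-$ up to a negligible term, and (13) follows. ∎

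Define the probability measure $\mathbb Q=\mu^{-1}W(x_0)\,\mathbb P$. Put $J=\lceil\log^2K\rceil$, and let $\mathcal S$ be the event that steps $-J,\dots,1$ are all slow.

**Lemma 6.** *(a) If $b\ge(\frac32+\varepsilon)\log h$, then $\mathbb Q(\mathcal S)\to1$. In $\mathbb Q$-probability, $(y_0-Z_0)/Y\to0$, $(y_1-Z_0)/Y\to0$ and $|Z_0|/Y\to1$.*

*(b) If $b\ge(2+\varepsilon)\log h$, then also $\mathbb Q(\psi_0>0)\to0$.*

*Proof.* (a) By (13), $\mathbb P(\mathcal S^c)\le CJYp=o(\mu)$, so $\mathbb Q(\mathcal S)\to1$. On $\mathcal S$, Eq. (11) gives $Z_k=Z_0+o(Y)$ for $-J\le k\le0$. Hence $z_0,z_1=Z_0+o(Y)$ and $W(x_0)\le2W(x_{-J})$.

The noise after time $-J$ is independent of $x_{-J}$, and its contribution to $\eta_0,\eta_1$ has variance $o(Y^2)$. The earlier noise contributes $o(Y)$ outside a negligible event. This proves the statements about $y_0$ and $y_1$.

Let $r_0=Z_0/Y$, and define $f$ by
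$$f'(x)=\ell^2G(Z(x)/Y),\qquad G(r)=\frac{r(r^2-1)}{(1+r^2)^3}.$$
The function $f$ is periodic because $G$ is odd. Since $|G|+|G'|\le C(1+|r|)^{-3}$, its oscillation is bounded. A jump changes $f$ by at most $C\chi(y_1)$. A slow step changes it by $\kappa Y^2u(y_1)[G(r_0)+o(1)W(x_0)]$. The mean change is zero, so
$$\mathbb E_{\mathbb Q}\Big[\frac{G(r_0)}{W(x_0)}Y^2u(y_1);\ |y_1|>\delta Y\Big]=O\Big(\frac{\ell p}{\kappa\mu}\Big)+o(1)=o(1).$$
The last equality holds because $\ell p/(\kappa\mu)\le h^{3/2}e^{-(1-C_2\delta)b}$.

The integrand is bounded. With $\mathbb Q$-probability tending to 1, we have $|r_0|>\delta/2$, and the integrand differs by $o(1)$ from $G(r_0)\bar u(r_0)(1+|r_0|)^3$. This function is nonnegative, and it is bounded away from zero outside any neighborhood of $\pm1$. Hence $|r_0|\to1$.

(b) It suffices to show that the event $\mathcal U=\{\psi_0>0,\ ||Z_0|-Y|\le\delta Y\}$ has $\mathbb P$-probability $o(\mu)$.

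Take $R_0=C_3K^{1/3}\ge R(2)$, and call a step *critical* if $|y_n|\le R_0$. By (10), for large $C_3$ there is a $C^1$ function $\tilde u$, equal to $u$ for $|y|\ge R_0$, with $2\Lambda|\tilde u'|\le(1-\gamma)/4$.

Consider the map with $\tilde u$ in place of $u$. By (5), an initially horizontal vector keeps $S\le2$ and $\delta x>0$. For fixed noise and initial momentum, the final position is thus an increasing degree-one function of the initial position. Its derivative exceeds $X$ on a set of measure at most $1/X$.

Put $n_2=\lceil b^2h^3\rceil$. By (13), $n_2R_0p=o(\mu)$, and $\ell\le R_0$. So, outside an event of probability $o(\mu)$, the interval $[-n_2-J,0]$ has no critical step, has regular noise, and has $\sum\chi\le\delta^2$. By (12), Lemma 3 then applies on $[-n_2,0]$.

If $\mathcal U$ also occurs, the orbit must have stayed near the saddle throughout $[-n_2,0]$, with $||Z|-Y|\le5\delta Y$ and $\psi\ge c$. A horizontal vector at time $-n_2$ then has $s_k\ge cK$ by (4). At least half of the steps have $|y_k|\le2Y$. Therefore
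$$\partial x_0/\partial x_{-n_2}\ge(1+c\kappa)^{n_2/2}\ge e^{c'b^2},$$
and this derivative is the same for the modified map.

Outside a negligible event, the momenta at times $-n_2-1$ and $-n_2$ are $O(K)$. Their conditional joint density is at most $\sigma^{-2}$. On this range, the map from them to $(x_{-n_2},y_{-n_2})$ has bounded multiplicity and Jacobian at least $cK^{-3}$. The corresponding part of the law of $(x_{-n_2},y_{-n_2})$ thus has density at most $CK^3\sigma^{-2}$.

The later noise is independent of this state. So the derivative is that large with probability at most $CK^4\sigma^{-2}e^{-c'b^2}$ plus a negligible term, which is $o(\mu)$. ∎

### 4.3 Negative LLE below $T_*$

Let $b\ge(2+\varepsilon)\log h$, and use the norm $\max(|\delta x_n|,|\delta y_{n+1}|/(2\Lambda))$. A critical step has matrix norm at most $CK$. Over a run of noncritical steps, the norm of the product is attained at one of the vectors $(1,\pm2\Lambda)$. These keep $S\le2$, so they grow by $\prod(1+w_ks_{k-1})$.

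If none of the last $J$ steps up to time $n$ is critical, let $\bar s_n$ be the largest $s_n$ that (4) produces from $|s_{n-J}|\le2\Lambda$. Otherwise let $\bar s_n=2\Lambda$. Submultiplicativity and the ergodic theorem give
$$\begin{aligned}\lambda&\le C\log K\;\mathbb P(|y_1|\le R_0)+\mathbb E[w_1\bar s_0;\ |y_1|>R_0]\\&\le CK^{1/3}p\log K+\mathbb E[w_1\bar s_0;\ |y_1|>\delta Y].\end{aligned}$$
By (13), the first term is at most $C\mu h^{-1}e^{-(1-C_2\delta)b}\log K=o(\mu\kappa)$. The second term equals
$$\mu\kappa\,\mathbb E_{\mathbb Q}\Big[\frac{Y^3w_1\bar s_0}{KW(x_0)};\ |y_1|>\delta Y\Big].$$
By (14), this integrand is bounded, apart from a negligible event whose contribution to $\lambda$ is $o(\mu\kappa)$. On $\mathcal S$, Eq. (4) gives $\bar s_0=\Lambda\psi_0+o(K)$. Lemma 6 now yields
$$\lambda\le-\mu\kappa\left(\frac{8N^3\sqrt{1-Y^2/M^2}}{1-\gamma}-o(1)\right)<0.$$

### 4.4 Positive LLE above $T_*$

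Let $(\frac32+\varepsilon)\log h\le b\le(2-\varepsilon)\log h$, and put $\Gamma=\mu h^{-1}e^{-b}$. Then
$$\mu\kappa\le\Gamma h^{-\varepsilon},\qquad K^{1/3}p\le\Gamma h^{C\delta}.$$
Apply Lemma 2 with $a=\varepsilon/10$, $U=h^a$ and $V=h^{5a}$, noting that $D=h^{1-o(1)}$. For $\delta$ small in terms of $\varepsilon$, it gives
$$\mathbb P(S_0>V)\log D\le\Gamma h^{-a},\qquad \mathbb P(S_0>2)=o(\mu).$$

We use (8) without the condition $S_1\le V$, and split the range of $y_1$ at $R_1=K^{1/3}h^{1/2}$ and at $\delta Y$. For $|y_1|>R_1$ the integrand is $O(KVw_1)$.

- By (14), the range $|y_1|>\delta Y$ contributes at most $C_\delta V\mu\kappa\le C_\delta\Gamma h^{-\varepsilon/2}$ in absolute value.
- The range $R_1<|y_1|\le\delta Y$ contributes $O(KVR_1^{-2}p)=O(\Gamma h^{-1/2})$.
- For $|y|\le R_1$ and $|m_0|\le(A+1)Y$, we have $\varphi_\sigma(y-m_0)=\varphi_\sigma(m_0)(1+O(bh^{-1/2}))$. For larger $|m_0|$ both densities are negligible. By Lemma 1(b), this range contributes $\mathbb E[\varphi_\sigma(m_0)H(s_0);S_0\le V]+O(\Gamma h^{-1/4})$.

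Since $h\le CK^{2/3}$, we also have $p=O(\Gamma h^{-1/4})$. Lemma 1(c) therefore gives
$$\lambda\ge c\,\mathbb E\big[\varphi_\sigma(m_0)|s_0|^{1/3};\ S_0\le2\big]-C_\delta\Gamma h^{-a}.\tag{16}$$

To bound the main term, consider the event on which $||Z_0|-Y|\le\delta Y$, $|y_0-Z_0|\le\delta Y$ and $S_0\le2$. By Lemma 6(a), it has probability at least $\mu/2$. We treat $Z_0>0$; the other sign is symmetric.

Fix $k$ with $\gamma^k\le\delta$, and require
$$\big|\sigma g_j+(1-\gamma^2)\gamma^{k+1-j}Y\big|\le\sigma,\qquad1\le j\le k.$$
By induction, these steps are slow and
$$y_j=Y\big[1-\gamma^{k+1-j}(1-\gamma^{2j})+O(\delta)\big].$$
Thus $m_k=(1-\gamma^2+O(\delta))Y$. Also $S_k\le2$ and $s_k=\Lambda\psi_0+O(\delta K)$. Because $Y\le\rho M$, this gives $|s_k|\ge cK$.

The probability of these noise values, multiplied by $\varphi_\sigma(m_k)$, is at least
$$\frac{c_\delta}\sigma\exp\Big(-\frac{(1-\gamma^2)^2Y^2}{2\sigma^2}\sum_{i=0}^k\gamma^{2i}-C\delta b\Big)\ge\frac{c_\delta}\sigma e^{-(1+C\delta)b}.$$
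By stationarity, the expectation in (16) is at least $c_\delta\Gamma h^{-C\delta}$. Choosing $\delta$ with $C\delta<a$ gives $\lambda>0$, and Theorem 1 is proved. ∎

We close this section with two consequences. First, $T_*$ increases with $Y$. Within the range of the theorem, a strip is therefore eroded from its period-doubling side.

Second, compare strip $N$ with strip 1 at the same value of $N\beta$, with both points in that range. By (3) and (9), the ratio of their critical temperatures tends to $N^2$, although strip $N$ is $N$ times narrower. The rule that smaller SPSs are destroyed first is thus not universal.

## 5 The limit of high temperatures

By Jensen's formula, for $r\ge0$,
$$\Psi(r):=\int_0^1\log|1+r\cos2\pi x|\,dx=\begin{cases}\log\frac{1+\sqrt{1-r^2}}2,&r\le1,\\ \log\frac r2,&r\ge1.\end{cases}$$
Let $\omega_0=0$ and $\omega_j=\gamma\omega_{j-1}+g_j$. Define
$$F(\alpha)=\int_{\mathbb R}\Psi\Big(\frac\alpha{(1+t^2)^{3/2}}\Big)dt,\qquad \Theta=\sum_{j\ge0}\gamma^j\exp\Big(\frac{2\pi i}\beta\sum_{k=1}^j\operatorname{sgn}\omega_k\Big).$$
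By Fubini's theorem, $\int_0^1H(\alpha\cos2\pi x)\,dx=F(\alpha)/\beta$.

**Theorem 2.** *For every $K,\beta>0$ and $0<\gamma<1$,*
$$\lim_{T\to\infty}\sqrt T\,\lambda(T)=\frac1\beta\sqrt{\frac{1+\gamma}{4\pi}}\;\mathbb E\,F(K|\Theta|).\tag{17}$$

*Proof. Step 1: reduction to bounded slopes.* Apply Lemma 2 with $U=\sigma^{0.51}$ and $V=\sigma$, using $p(r)\le1/\sigma$. This gives
$$\mathbb P(S_0>V)=O(\sigma^{-1.07}),\qquad\mathbb P(S_0>2)\le\sigma^{-2/3+o(1)}.$$
By Lemma 1(b), the part $2<S_0\le V$ of (8) is at most $C\sigma^{-1}V^{1/3}\mathbb P(S_0>2)=o(1/\sigma)$ in absolute value.

On $\{S_0\le2,\ S_1>V\}$ we have $|1+w_1s_0|\le4/V$. By Lemma 1(a), restoring this event changes (8) by $o(1/\sigma)$. Finally, $|\varphi_1((y-m)/\sigma)-\varphi_1(m/\sigma)|\le\min(1,|y|/\sigma)$. Hence
$$\sigma\lambda=\mathbb E\big[\varphi_1(m_0/\sigma)H(s_0);\ S_0\le2\big]+o(1).\tag{18}$$

*Step 2: the position becomes uniform.* Fix integers $J\ge1$ and $k\ne0$, and let $n=\lfloor\sigma^{3/2}\rfloor$. Given the state at time $-n$, compare the law of the next $n$ momenta with that of the chain with $K=0$. The relative entropy is at most $nK^2/(8\pi^2\sigma^2)\to0$. By Pinsker's inequality, we may use the chain with $K=0$ on this interval.

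Condition also on the momenta at even times and on $y_{-J},\dots,y_0$. The remaining $y_j$ are independent Gaussians, with variance $\sigma^2/(1+\gamma^2)$ and mean $\gamma(y_{j-1}+y_{j+1})/(1+\gamma^2)$. By the ergodic theorem for $y_j/\sigma$, at least $cn$ of these means lie in $[-\sigma,\sigma]$, with probability tending to 1.

Each such $y_j$ has density at least $c/\sigma$ on $[-1,1]$, where $v$ is nonconstant. Thus $|\mathbb Ee^{2\pi ikv(y_j)}|\le1-c_k/\sigma$. The conditional mean of $e^{2\pi ikx_0}$ therefore has modulus at most $(1-c_k/\sigma)^{cn}\to0$.

It follows that $(x_0,y_0/\sigma,y_{-1}/\sigma,\dots)$ converges in finite-dimensional distributions to $(X,\xi_0,\xi_{-1},\dots)$. Here $\xi$ is the stationary solution of $\xi_j=\gamma\xi_{j-1}+g_j$, and $X$ is uniform and independent of $\xi$.

*Step 3: the limit.* For fixed $j$, we have $w_{-j}\to0$ and $v(y_{-j})-\beta^{-1}\operatorname{sgn}y_{-j}\to0$ in probability. Also $S_{-J}\le2$ with probability tending to 1. Iterate (4) $J$ times, and then let $J\to\infty$. We find that $(m_0/\sigma,s_0)$ converges in law to
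$$\Big(\gamma\xi_0,\ K\sum_{j\ge0}\gamma^j\cos2\pi\Big(X-\frac1\beta\sum_{i=0}^{j-1}\operatorname{sgn}\xi_{-i}\Big)\Big).$$

The weight $\varphi_1(\gamma\xi_0)$ in (18) is the conditional density of $\xi_1$ at zero. Weighting by it amounts to conditioning on $\xi_1=0$ and multiplying by $\sqrt{(1-\gamma^2)/2\pi}$. By reversibility, $(\xi_0,\xi_{-1},\dots)$ then has the law of $(\omega_1,\omega_2,\dots)$.

The limiting slope is a sinusoid in $X$ with amplitude $K|\Theta|$, so averaging $H$ over $X$ gives $F(K|\Theta|)/\beta$. Substituting $\sigma^2=2(1-\gamma)T$ proves (17). ∎

**Lemma 7.** *There is $\alpha_*\in(3,4.1)$ such that $F<0$ on $(0,\alpha_*)$ and $F>0$ on $(\alpha_*,\infty)$.*

*Proof.* Since $\Psi<0$ on $(0,2)$, we have $F<0$ on $(0,2]$. Integrating over level sets gives
$$F(\alpha)=2\int_0^\alpha\Psi'(r)\sqrt{(\alpha/r)^{2/3}-1}\,dr.$$
For $\alpha>1$, put $t_\alpha=\sqrt{\alpha^{2/3}-1}$. The square root above, divided by $t_\alpha$, decreases with $\alpha$ when $r<1$ and increases when $r>1$. Also $\Psi'<0$ for $r<1$ and $\Psi'>0$ for $r>1$. Hence $F(\alpha)/t_\alpha$ is strictly increasing.

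The range $r>1$ contributes $6(t_\alpha-\arctan t_\alpha)$ to $F$. For the range $r<1$, note that $\int_0^1|\Psi'|\,dr=\log2$ and $\int_0^1|\Psi'|r^{-1}dr=1$. By monotonicity and Jensen's inequality in $1/r$, its negative contribution has modulus between
$$2t_\alpha\log2\qquad\text{and}\qquad2\log2\,\sqrt{(\alpha/\log2)^{2/3}-1}.$$
These bounds give $F(3)<1.41-1.44<0$ and $F(4.1)>2.12-2.09>0$. ∎

The sign of (17) can now be read off in several cases. Note that $|\Theta|\le1/(1-\gamma)$. Also $\Theta\ne0$ with positive probability, because a constant sign sequence gives a nonzero value and every finite sign word has positive probability.

**Corollary.** *For all sufficiently large $T$, depending on the parameters:*

1. *$\lambda<0$ if $K<\alpha_*(1-\gamma)$.*
2. *$\lambda>0$ if $K$ exceeds a finite value depending on $\gamma$ and $\beta$. For $\gamma<1/2$, it suffices that $K>\alpha_*(1-\gamma)/(1-2\gamma)$.*
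3. *Let $K_\infty=\alpha_*(1-\gamma)$ if $1/\beta$ is an integer, and $K_\infty=\alpha_*(1+\gamma)$ if $2/\beta$ is an odd integer. In these cases, $\lambda<0$ for $K<K_\infty$ and $\lambda>0$ for $K>K_\infty$.*

*Proof.* Item 1 follows from the upper bound on $|\Theta|$. For item 2, Lemma 1(c) gives $F(\alpha)\ge c\alpha^{1/3}-C$, and the triangle inequality gives $|\Theta|\ge(1-2\gamma)/(1-\gamma)$. In item 3, $\Theta$ equals $1/(1-\gamma)$ and $1/(1+\gamma)$, respectively. ∎

Item 3 covers the plane $\beta=0.4$ studied in Ref. [4]. Every parameter point in that plane with $K\ge4.1(1+\gamma)$ has finite $T_C$, whatever the period of its attractor. This includes the shrimp-shaped domain near $(K,\gamma)=(9.5,0.25)$.

## 6 Summary and conclusions

We have determined the critical temperature of the per-1 strips of the DRSM to leading order, Eq. (9), and shown that the LLE is negative at every temperature below $(1-\varepsilon)T_*$. The transition is caused by rare visits to small momenta, where the velocity is not saturated. The formula confirms erosion from a border, as seen in Ref. [4], and shows that size alone does not decide which structure resists longer.

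For all parameters, Eq. (17) gives the LLE at high temperature to order $T^{-1/2}$. A hot bath produces chaos when the kick is strong enough, and order when $K<\alpha_*(1-\gamma)$. The dividing line is exact when $2/\beta$ is an integer.

Several questions remain open. Theorem 1 is asymptotic, and we have not estimated how large $K$ must be. It covers nearly the whole strip on the scale of $\log Y$, but the excluded margin at the period-doubling border contains most of the strip's length in $\beta$. For structures of higher period we obtain conditions for a finite $T_C$, but not its value. Finally, we have not ruled out further sign changes of the LLE between the temperature ranges of the two theorems.

## References

1. A.A. Chernikov, T. Tél, G. Vattay, G.M. Zaslavsky, Phys. Rev. A **40**, 4072 (1989).
2. C. Ciubotariu, L. Badelita, V. Stancu, Chaos Solitons Fractals **13**, 1253 (2002).
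3. C. Manchein, A. Celestino, M.W. Beims, Phys. Rev. Lett. **110**, 114102 (2013).
4. A.C.C. Horstmann, H.A. Albuquerque, C. Manchein, arXiv:1703.00413.
5. Y.-C. Lai, Z. Liu, L. Billings, I.B. Schwartz, Phys. Rev. E **67**, 026210 (2003).
6. T. Tél, Y.-C. Lai, Phys. Rev. E **81**, 056208 (2010).
7. B. Bassols-Cornudella, J.S.W. Lamb, arXiv:2308.07116.
8. Z. Lian, M. Stenlund, arXiv:1012.4303.
9. A. Blumenthal, Y. Yang, arXiv:1805.09219.
10. G. Tenaglia, arXiv:2408.03688.
11. A. Blumenthal, J. Xue, L.-S. Young, Ann. Math. **185**, 285 (2017).
12. A. Blumenthal, J. Xue, L.-S. Young, Commun. Math. Phys. **359**, 347 (2018).
13. M.I. Freidlin, A.D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).
14. Y. Kifer, *Ergodic Theory of Random Transformations* (Birkhäuser, 1986).
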